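\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LP}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ca}{\mathcal{F}}
\newcommand{\fam}{\mathbf{F}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\simp}{\mathcal{S}}
\newcommand{\Win}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newdefinition{remark}[theorem]{Remark}

\begin{document}

\title{Positive Expansivity for Families of Additive and Group Cellular Automata: an Algebraic Characterization and a Polynomial Test in Every Dimension}
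\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize positive expansivity for an arbitrary finite family of Additive Cellular Automata, in any dimension and with no commutativity assumption. The criterion asks that the associated matrices, evaluated at points of non-Archimedean fields, admit no nonzero bounded orbit. For a single one-dimensional automaton it becomes the criterion of Dennunzio, Formenti, and Margara. The proof yields polynomial bounds on the window and on the time needed to observe expansivity. We then extend the result to all finite groups and all group shifts. As a consequence, positive expansivity of families is decidable on group shifts. On full shifts it is decidable in polynomial time for each fixed dimension, and it is coNP-hard if the dimension is part of the input.
\end{abstract}

\begin{keyword}
Cellular Automata \sep Additive Cellular Automata \sep Group Shifts \sep Positive Expansivity
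\end{keyword}

\maketitle

\section{Introduction}

We give an algebraic characterization of the positively expansive \emph{finite families} of Additive Cellular Automata (CA) in any dimension $D$, along with a test that runs in polynomial time for each fixed $D$. A family is positively expansive if any two distinct configurations are separated, inside a fixed window, by some composition of its members. The members need not commute, nor be surjective.

Dennunzio, Formenti, and Margara~\cite{DFM23} settled the case of one automaton in dimension one, in terms of the degrees of the coefficients of a characteristic polynomial. For a single automaton on a full shift there are no further positive instances to classify, since none exists for $D\geq2$~\cite{Sher} or over a non-abelian group~\cite{CDMdiv}. Castronuovo, Dennunzio, and Margara~\cite{CDMexp} later decided expansivity of a reversible one-dimensional Group CA $\ca$, which is the case of the family $(\ca,\ca^{-1})$. Expansive subdynamics of commuting automorphisms of compact abelian groups is described by Einsiedler, Lind, Miles, and Ward~\cite{ELMW} through commutative algebra. For non-commuting endomorphisms, Bhattacharya~\cite{Bha} gave an unbounded-orbit criterion on connected groups, and our criterion is a non-Archimedean counterpart of it. General, non-algorithmic criteria for algebraic semigroup actions appear in~\cite{Don}. We know of no earlier decision procedure for non-commuting families of Additive CA, even for $D=1$. Characteristic polynomials do not determine the answer for such families (Example~\ref{ex}).

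The core of the paper concerns Linear CA over $(\Z/p\Z)^n$, with $p$ prime. Assuming the algebraic condition, we must show that observing a window of polynomial radius for a polynomial time determines a larger window. There are three steps:
\begin{enumerate}
\item we prove this up to multiplication by a nonzero Laurent polynomial and modulo the annihilator of one composition factor, using a quantitative form of Razmyslov's device for absorbing traces (see~\cite{AGPR});
\item we combine the composition factors in such a way that the bounds add up instead of multiplying;
\item we remove the Laurent polynomial by regarding its kernel as a full shift of dimension $D-1$.
\end{enumerate}
Arbitrary finite abelian groups follow at once. We then pass to all finite groups and all group shifts by means of verbal subgroups, a tool applied to the transitivity of Group CA in~\cite{CDMtr}. The bounds stay polynomial in this generality. We make no attempt to optimize their exponents, and we claim polynomial running time only on full shifts.

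\section{Basic notions}

For $u\in\Z^D$ put $|u|=|u_1|+\dots+|u_D|$, and let $Q_j=\{u:|u|\leq j\}$, so that $Q_i+Q_j=Q_{i+j}$. Let $G$ be a finite group. The elements of $G^{\Z^D}$ are the \emph{configurations}, and $\sigma^u$ denotes the translation by $u$. A configuration, or a set of configurations, is \emph{trivial on} $Q$ if it takes only the identity value there.

A \emph{group shift} is a closed, translation-invariant subgroup $\X$ of $G^{\Z^D}$. A \emph{Group CA} on $\X$ is a continuous endomorphism of $\X$ commuting with the translations. A \emph{family} is a finite tuple $\fam=(\ca_1,\dots,\ca_k)$ of Group CA on the same $\X$. It has \emph{radius} $r\geq1$ if the following holds for $L=\X|_{Q_r}$: every $\ca_i$ is given by a local rule $f_i\colon L\to G$, necessarily a homomorphism, and $\X$ is the set of all configurations whose patterns of shape $Q_r$ lie in $L$. Such an $r$ exists because group shifts are of finite type~\cite{KS}. For a word $w=i_1\cdots i_\ell$ over $\{1,\dots,k\}$ we write $|w|=\ell$ and $\ca_w=\ca_{i_1}\circ\dots\circ\ca_{i_\ell}$. The empty word gives the identity map.

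The family $\fam$ is \emph{positively expansive} if there is a $j$ such that, for all distinct $c,c'\in\X$, the configurations $\ca_w(c)$ and $\ca_w(c')$ differ on $Q_j$ for some $w$. Equivalently, the identity is the only configuration whose whole orbit is trivial on $Q_j$. We call such a $j$ an \emph{expansivity radius}. For $k=1$ this is the usual notion.

\paragraph{Linear and Additive CA}
A Group CA on the full shift $G^{\Z^D}$ is \emph{additive} if $G$ is abelian. We call it \emph{linear} (an LCA) if $G=(\Z/p\Z)^n$ with $p$ prime. Let $\LP_p=\Z/p\Z[X_1^{\pm1},\dots,X_D^{\pm1}]$. If a configuration $c$ is written as the formal series $\sum_u c_uX^u$ of column vectors, an LCA $\ca_i$ is the multiplication by a matrix $A_i\in\LP_p^{n\times n}$, its \emph{associated matrix}. We put $A_w=A_{i_1}\cdots A_{i_\ell}$. The \emph{degree} of a Laurent polynomial is the largest $|u|$ such that $X^u$ occurs in it. Thus radius $r$ means that the entries of the $A_i$ have degree at most $r$.

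A \emph{valued field} is a field $\K$ with a non-Archimedean absolute value. The absolute value extends to the algebraic closure of $\K$. We use the maximum norm on $\K^n$.

\section{Results}

\begin{definition}[Witness and Expansive Tuple]\label{def}
Let $A_1,\dots,A_k\in\LP_p^{n\times n}$. A \emph{witness} consists of a valued field $\K$ of characteristic $p$, a point $x\in(\K\setminus\{0\})^D$, and a nonzero vector $v\in\K^n$ such that
\begin{itemize}
\item[$(i)$] $|x_i|\neq1$ for at least one $i$;
\item[$(ii)$] $\sup_w\|A_w(x)v\|<\infty$.
\end{itemize}
The tuple $(A_1,\dots,A_k)$ is \emph{expansive} if it has no witness.
\end{definition}

\begin{remark}
The vectors satisfying $(ii)$ form an invariant subspace. If the $A_i$ commute, we may therefore extend $\K$ and take for $v$ a common eigenvector, with eigenvalues of absolute value at most $1$.

Let now $k=D=1$, and let $\sum_{i=0}^n\alpha_it^i$ be the characteristic polynomial of $A_1$, with $\alpha_n=1$. All its roots at $x$ have absolute value greater than $1$ exactly when $|\alpha_0(x)|>|\alpha_i(x)|$ for $1\leq i\leq n$. Write $\deg^+$ and $\deg^-$ for the largest and the smallest exponent. Then $|\alpha(x)|$ equals $|x|^{\deg^+\alpha}$ if $|x|>1$, and $|x|^{\deg^-\alpha}$ if $|x|<1$. So Definition~\ref{def} says that $\deg^+\alpha_0>\deg^+\alpha_i$ and $\deg^-\alpha_0<\deg^-\alpha_i$ for $1\leq i\leq n$. This is the condition of~\cite{DFM23}.
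\end{remark}

\begin{example}\label{ex}
Let $D=n=2$ and consider the six matrices
\[
\begin{pmatrix}X_1^{\pm1}&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}X_2^{\pm1}&0\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&X_2-1\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&X_1+X_1^{-1}\end{pmatrix}.
\]
In a witness, the first four force every vector of the orbit to have first coordinate $0$. The fifth then forces $x_2=1$. Hence $|x_1|\neq1$, and the sixth makes the orbit unbounded. So the tuple is expansive. The tuple of the transposes is not: take $x_1=1$, $|x_2|>1$, and $v=(0,1)^T$. Yet every word has the same characteristic polynomial in the two tuples.
\end{example}

\begin{definition}[Window Condition]
A family $\fam$ on $\X$ satisfies $\Win(j,\ell)$ if every $c\in\X$ such that $\ca_w(c)$ is trivial on $Q_j$ for all $|w|\leq\ell$ is trivial on $Q_{j+1}$.
\end{definition}

\begin{lemma}\label{window}
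The condition $\Win(j,\ell)$ is preserved when $j$ or $\ell$ increases. A family is positively expansive if and only if it satisfies $\Win(j,\ell)$ for some $j$ and $\ell$.
\end{lemma}
\begin{proof}
Monotonicity in $\ell$ is clear. To pass from $j$ to $j+1$, apply $\Win(j,\ell)$ to $\sigma^u(c)$ for $u\in Q_1$. It follows that, under $\Win(j,\ell)$, an orbit that is trivial on $Q_j$ is trivial on $Q_{j+1}$, then on $Q_{j+2}$, and so on.

Conversely, let $j$ be an expansivity radius. The configurations violating $\Win(j,\ell)$ form closed sets that decrease with $\ell$ and have empty intersection. By compactness, one of these sets is empty.
\end{proof}

Our main theorem follows. Its proof occupies Section~\ref{sec:lin}.

\begin{theorem}\label{main}
For every $D$ there is an integer $c_D$, computable from $D$, with the following property. For every family $\fam$ of $D$-dimensional LCA of radius $r$ over $(\Z/p\Z)^n$, these conditions are equivalent:
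\begin{itemize}
\item[$(a)$] $\fam$ is positively expansive;
\item[$(b)$] the tuple of the associated matrices is expansive;
\item[$(c)$] $\fam$ satisfies $\Win(N,N)$ for $N=(n+r)^{c_D}$.
\end{itemize}
\end{theorem}

The bound in $(c)$ depends neither on $p$ nor on the number of automata.

\begin{corollary}\label{abelian}
Let $\fam$ be a family of Additive CA over a finite abelian group $G$. For each prime $p$ dividing $|G|$, let $\fam_p$ be the family of LCA obtained by restricting $\fam$ to the alphabet $\{g\in G:pg=0\}$. Then $\fam$ is positively expansive if and only if the tuple associated with each $\fam_p$ is expansive.
\end{corollary}
\begin{proof}
The configurations whose orbit is trivial on $Q_j$ form a group of finite exponent. This group is trivial if and only if it has no element of prime order. Hence $\fam$ is positively expansive if and only if all the $\fam_p$ are, and Theorem~\ref{main} applies.
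\end{proof}

We turn to arbitrary groups. Replacing $G$ by a subgroup, we always assume that every element of $G$ occurs in $\X$. We also assume $G\neq1$. Call $K$ a \emph{basic subgroup} if it is a nontrivial normal subgroup of $G$ and a direct power of a simple group, abelian or not. In Section~\ref{sec:grp} we attach an explicit family $\fam_K$ of LCA to each basic subgroup $K$, and we prove the next result.

\begin{theorem}\label{groups}
For every $D$ there is an integer $c'_D$, computable from $D$, with the following property. For every family $\fam$ of radius $r$ on a group shift $\X\subseteq G^{\Z^D}$, these conditions are equivalent:
\begin{itemize}
\item[$(a)$] $\fam$ is positively expansive;
\item[$(b)$] for every basic subgroup $K$, the tuple associated with $\fam_K$ is expansive;
\item[$(c)$] $\fam$ satisfies $\Win(N,\ell)$ for $N=(r+\lceil\log_2|G|\rceil)^{c'_D}$ and $\ell=(r+|G|)^{c'_D}$.
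\end{itemize}
\end{theorem}

In the algorithmic statements, a group is given by its multiplication table and a group shift by forbidden patterns. A Group CA on a full shift is given by the $|Q_r|$ endomorphisms of $G$ that make up its local rule.

\begin{corollary}\label{decide}
Positive expansivity of families is decidable on group shifts of any dimension. For each fixed $D$, it is decidable
\begin{itemize}
\item[$(i)$] with a number of field operations polynomial in $k,n,r$, for LCA over $(\Z/p\Z)^n$;
\item[$(ii)$] in time polynomial in $k,|G|,r$, for Group CA on $G^{\Z^D}$.
\end{itemize}
\end{corollary}
\begin{proof}
In each case we test condition $(c)$. The condition $\Win(N,\ell)$ can be read off the finite set $\X|_{Q_{N+1+r\ell}}$, and the language of a group shift is decidable~\cite[Corollary~1]{BK}. This proves the first claim.

On a full shift, let $\Pi_h$ be the group of the patterns on $Q_{N+1+rh}$ whose images under all words of length at most $h$ are trivial on $Q_N$. It is a normal subgroup of the group of all patterns. Moreover, $\Pi_{h+1}$ is the preimage of $\{1\}\times\Pi_h^k$ under the homomorphism
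\[
\pi\longmapsto(\pi|_{Q_N},\ca_1(\pi),\dots,\ca_k(\pi)).
\]
We compute generators of $\Pi_0,\dots,\Pi_\ell$ in turn, and check whether those of $\Pi_\ell$ are trivial on $Q_{N+1}$. In case $(i)$, where $\ell=N$, this is Gaussian elimination in polynomial dimension. In case $(ii)$ all the groups are permutation groups of polynomial degree. For these, kernels, preimages of elements, intersections with normal subgroups, and generating sets of polynomial size are computable in polynomial time~\cite[Section~3.1]{Ser}.
\end{proof}

The dimension has to be fixed in $(i)$ and $(ii)$, unless $\mathrm{P}=\mathrm{NP}$.

\begin{corollary}
If $D$ is part of the input, positive expansivity is coNP-hard, already for families of LCA of radius $3$ over $\Z/2\Z$.
\end{corollary}
\begin{proof}
We use the standard homogeneous encoding of a 3-CNF formula with variables indexed by $1,\dots,D-1$. Take the forms $y_i(y_i+y_D)$ for $i<D$. For each clause, take also the product of the factors $y_i+y_D$ for its positive literals and $y_i$ for its negative literals. Call these forms $g_1,\dots,g_k$. Over any field of characteristic $2$, they have a nonzero common root if and only if the formula is satisfiable.

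Let $A_j$ be $g_j$ evaluated at $y_i=X_i+X_i^{-1}$. Over an algebraically closed valued field, a witness amounts to a point $y$ with $\|y\|>1$ and $|g_j(y)|\leq1$ for all $j$. Scaling such a $y$ to norm $1$ gives a nonzero common root in the residue field. Conversely, a large multiple of a nonzero common root is such a $y$. By Theorem~\ref{main}, the family is positively expansive if and only if the formula is unsatisfiable.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:lin}

We use the following known facts.
\begin{itemize}
\item[(F1)] Let $O$ be a subring of a field $Z$, and take finitely many matrices in $Z^{d\times d}$. If all their products of length at most $2d$ are integral over $O$, then the $O$-algebra they generate is a finitely generated $O$-module. This is Shirshov's theorem together with the Amitsur--Levitzki identity~\cite{AGPR}.
\item[(F2)] A Noetherian local domain that is not a field is dominated by a discrete valuation ring of any given finitely generated extension of its field of fractions~\cite[Tag~00PH]{Stacks}.
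\item[(F3)] Let $T$ be a domain of transcendence degree $D$ over an infinite field, generated as an algebra by a finite-dimensional subspace $\Theta$. Then $T$ is integral over the algebra generated by some $D$ algebraically independent elements of $\Theta$~\cite[Chapter~5, Exercise~16]{AM}.
\item[(F4)] If $\simp$ is a finite-dimensional central simple algebra over $Z$, every $Z$-linear map $\simp\to\simp$ is a sum of maps $y\mapsto aya'$ with $a,a'\in\simp$ (see~\cite{AGPR}).
\end{itemize}

Let $\kk$ be the algebraic closure of $\Z/p\Z$, let $R=\kk[X_1^{\pm1},\dots,X_D^{\pm1}]$, and let $\F$ be the field of fractions of $R$. Let $R_j$ be the space of the elements of degree at most $j$, so that $R_iR_j=R_{i+j}$. For the sake of an induction we allow any $A_1,\dots,A_k\in R_r^{n\times n}$. Witnesses are then taken over valued fields containing $\kk$.

Let $B_\ell$ be the $\kk$-span of the $A_w$ with $|w|\leq\ell$, and let $E=\kk^{1\times n}$ be the space of constant rows. A product of $\kk$-spaces always means the span of the products of their elements. We shall study the inclusion
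\begin{equation}\label{star}
ER_{j+1}\subseteq ER_jB_\ell .
\end{equation}
Multiplying by $R_1$ shows that it persists when $j$ increases. By iteration it gives $ER_{j+h}\subseteq ER_jB_{h\ell}$ for all $h$.

\begin{lemma}\label{dual}
For a family of LCA, $\Win(j,\ell)$ is equivalent to~\eqref{star}. If~\eqref{star} holds, the tuple is expansive.
\end{lemma}
\begin{proof}
Pair a row $y\in\LP_p^{1\times n}$ with a configuration $c$ by taking the constant term of $yc$. This identifies the configurations with all the linear functionals on $\LP_p^{1\times n}$. Taking spans over $\Z/p\Z$, the condition $\Win(j,\ell)$ says that every functional vanishing on the right side of~\eqref{star} vanishes on the left side. This is equivalent to the inclusion, which is unaffected by extending scalars to $\kk$.

Suppose that~\eqref{star} holds and that $(\K,x,v)$ is a witness. Put $\rho=\max_i\max(|x_i|,|x_i|^{-1})>1$. Absolute values are trivial on $\kk$, so $|g(x)|\leq\rho^j$ for $g\in R_j$. Evaluating~\eqref{star} at $x$ for the rows of the matrices $X_i^{\pm(j+1)}I_n$ gives
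\[
\rho^{j+1}\|v'\|\leq\rho^j\max_{|w|\leq\ell}\|A_w(x)v'\|\qquad\text{for all }v'\in\K^n.
\]
Taking the supremum over the orbit of $v$ yields $\rho\leq1$, a contradiction.
\end{proof}

It remains to derive~\eqref{star}, with polynomial bounds, from the absence of witnesses. We call a number \emph{small} if it is at most $(n+r)^c$, where $c$ depends only on $D$. A matrix over $\F$ is \emph{small} if it has small dimensions and can be written as $g^{-1}C$, where $g$ and the entries of $C$ are elements of $R$ of small degree. A list of matrices is small if it has small length and its members are small with a common $g$.

The products of two members of a small list form a small list. By Cramer's rule, a small invertible matrix has a small inverse, the kernel of a small matrix has a small basis, and a solvable linear system with small data has a small solution. We use these operations only a bounded number of times in succession. All the exponents $c$ below can be computed from $D$ by following the proofs.

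Let $\alg\subseteq\F^{n\times n}$ be the $\F$-span of all the $A_w$. The spans of the products of length at most $\ell$ grow strictly with $\ell$ until they reach $\alg$. So $\alg$ has a basis $b_1,\dots,b_s$ of products of length less than $n^2$, with $s\leq n^2$. In the next two lemmas, $P$ is the annihilator of a composition factor $S$ of the left $\alg$-module $\F^n$. It is a maximal two-sided ideal of $\alg$.

\begin{lemma}\label{ideal}
The ideal $P$ has an $\F$-basis contained in $R_NB_N$ for some small $N$.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_h$ represent the isomorphism classes of the composition factors of $S\otimes\overline\F$. For $a\in\alg$ put $\theta(a)=\sum_i\operatorname{tr}(a|S_i)$. The map $\theta$ is $\F$-linear and vanishes on $P$. It is nonzero, because $\alg\otimes\overline\F$ maps onto $\prod_i\operatorname{End}(S_i)$ by the density theorem. The automorphisms of $\overline\F$ over $\F$ permute the classes of the $S_i$. Hence the values of $\theta$ are purely inseparable over $\F$, and they lie in $\kk(X_1^{1/q},\dots,X_D^{1/q})$ for some power $q$ of $p$.

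The value $\theta(A_w)$ is a sum of eigenvalues of $A_w$. It is therefore integral over $R$, and so it is a Laurent polynomial in the $X_i^{1/q}$. For $\varepsilon\in\{\pm1\}^D$ consider the absolute value
\[
\Bigl|\sum_u a_uX^u\Bigr|=2^{\max\{\varepsilon\cdot u\,:\,a_u\neq0\}},
\]
extended to $\overline\F$. The entries of $A_w$, and hence its eigenvalues, have absolute value at most $2^{r|w|}$. So every exponent $u$ occurring in $\theta(A_w)$ satisfies $|u|\leq r|w|$.

Expand $\theta$ along the $\F$-basis $X^u$, $u\in\{0,1/q,\dots,(q-1)/q\}^D$, and choose a nonzero component $\theta'\colon\alg\to\F$. It vanishes on $P$, and $\theta'(A_w)\in R_{r|w|+D}$. The set
\[
\{a\in\alg:\ \theta'(b_iab_j)=0\text{ for all }i,j\}
\]
is a proper two-sided ideal containing $P$, so it equals $P$. In the basis $b_1,\dots,b_s$ it is the kernel of a small matrix. Take a small basis of this kernel and clear the denominator.
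\end{proof}

The next lemma is the main step. The determinant used in its proof is a form of Razmyslov's device. The bound on the integral equations follows the idea, used by Jelonek~\cite{Jel}, of combining Noether normalization with a degree bound for algebraic dependence.

\begin{lemma}\label{factor}
If the tuple is expansive, there are a small $N$ and a nonzero $f\in R_N$ such that, for all $j\geq1$,
\[
fER_j\subseteq E\bigl(R_NB_{Nj}+(P\cap R_{N+j}B_{Nj})\bigr).
\]
\end{lemma}
\begin{proof}
Let $U=\{v\in\F^n:Pv=0\}$. Suppose first that $U=0$. Among the rows of the basis elements given by Lemma~\ref{ideal} there are $n$ independent ones. Let $C$ be the matrix they form, and let $f=\det C$. The identity $\operatorname{adj}(C)\,C=fI_n$ gives $fE\subseteq E(P\cap R_NB_N)$ with $N$ small. Multiplying by $R_j$ proves the claim.

Suppose now that $U\neq0$. Then $U$ is an $\alg$-submodule with annihilator $P$. We identify the simple algebra $\simp=\alg/P$ with its image in $\operatorname{End}_\F(U)$, and we denote images in $\simp$ by a bar. The centre $Z$ of $\simp$ is a finite field extension of $\F$. The space $U$ has a dimension $d\leq n$ over $Z$, and $\simp$ acts $Z$-linearly on it.

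Let $\Theta\subseteq Z$ be the $\kk$-span of the coefficients of the polynomials $\det_Z(1+t\overline{A_w})$ with $|w|\leq2n$. It contains $1$. Let $T$ be the $\kk$-algebra generated by $\Theta$.

\smallskip\noindent
\emph{Step 1: every $\xi\in\{X_1^{\pm1},\dots,X_D^{\pm1}\}$ is integral over $T$.}
Otherwise $\xi^{-1}$ is not a unit of the Noetherian domain $T[\xi^{-1}]$. Localize at a maximal ideal containing it and apply (F2). We get an absolute value on $Z$ whose valuation ring $O$ contains $T$ and for which $|\xi|>1$. By the Cayley--Hamilton theorem and (F1), the $\overline{A_w}$ span a finitely generated $O$-module. So all the orbits in the $Z$-space $U$ are bounded.

Fix a nonzero $\F$-linear map $\lambda\colon Z\to\F$. Composition with $\lambda$ is injective from $\operatorname{Hom}_Z(U,Z)$ to $\operatorname{Hom}_\F(U,\F)$, and it is bijective by a dimension count. Thus there is a unique $Z$-linear map $\Phi\colon U\to Z^n$ such that $\lambda(\Phi(v))=v$ for all $v\in U$, where $\lambda$ acts on each coordinate. Since $A_i$ has entries in $\F$, we have
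\[
\lambda(A_i\Phi(v))=A_iv=\lambda(\Phi(A_iv)).
\]
By the injectivity just mentioned, $A_i\Phi(v)=\Phi(A_iv)$. For $v\neq0$, the field $Z$, the point $(X_1,\dots,X_D)$, and the vector $\Phi(v)$ then form a witness. This contradicts the hypothesis.

\smallskip\noindent
\emph{Step 2: there are a small $N_1$ and a nonzero $f\in R_{N_1}$ such that}
\begin{equation}\label{absorb}
f\Theta^j\subseteq\overline{R_{N_1}B_{N_1j}}\qquad\text{for all }j\geq1.
\end{equation}
By Lemma~\ref{ideal}, $U$ has a small $\F$-basis, in which the $\overline{b_i}$ form a small list of matrices. Solving the equations for commutation with the $\overline{b_i}$ gives a small $\F$-basis $(z_\nu)$ of $Z$. Extract a $Z$-basis $v_1,\dots,v_d$ from the $\F$-basis of $U$. Then $(z_\nu v_\beta)$ is a small $\F$-basis of $U$.

For $y\in\simp$, let $\varphi_{\alpha\beta}(y)\in Z$ be the entries of the matrix of $y$ in the basis $v_1,\dots,v_d$. Expanding $\overline{b_i}v_\beta$ in the basis $(z_\nu v_\alpha)$ shows that the elements $\varphi_{\alpha\beta}(\overline{b_i})$ of $\simp$ form a small list. By (F4), there are $\gamma^{\alpha\beta}_{hh'}\in\F$ such that
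\[
\varphi_{\alpha\beta}(y)=\sum_{h,h'}\gamma^{\alpha\beta}_{hh'}\,\overline{b_h}\,y\,\overline{b_{h'}}\qquad\text{for all }y\in\simp.
\]
It is enough to impose these equations for $y=\overline{b_1},\dots,\overline{b_s}$. That is a small linear system, so it has a small solution. If $g$ is its common denominator, there is a small $N_0$ such that
\[
g\,\varphi_{\alpha\beta}(\overline{B_\ell})\subseteq\overline{R_{N_0}B_{\ell+N_0}}\qquad\text{for all }\ell.
\]

For $y_1,\dots,y_d\in\simp$ put
\[
\Delta(y_1,\dots,y_d)=\det\nolimits_Z(y_1v_1,\dots,y_dv_d)=\det\bigl(\varphi_{\alpha\beta}(y_\beta)\bigr)_{\alpha,\beta}.
\]
Let $\Lambda_\ell$ be the $\kk$-span of the values of $\Delta$ with arguments in $\overline{B_\ell}$. Expanding the determinant gives
\[
g^d\Lambda_\ell\subseteq\overline{R_{dN_0}B_{d(\ell+N_0)}}.
\]
On the other hand, for $a\in\simp$ we have
\[
\det\nolimits_Z(1+ta)\,\Delta(y_1,\dots,y_d)=\Delta\bigl((1+ta)y_1,\dots,(1+ta)y_d\bigr).
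\]
Comparing the coefficients of the powers of $t$ gives $\Theta\Lambda_\ell\subseteq\Lambda_{\ell+2n}$. Since $1\in\Lambda_0$, we get $\Theta^j\subseteq\Lambda_{2nj}$. So~\eqref{absorb} holds with $f=g^d$.

\smallskip\noindent
\emph{Step 3: there is a small $e$ such that $R_j\subseteq R_{De}\Theta^{ej}$ for all $j$.}
By Step~1, $T$ has transcendence degree $D$ over $\kk$. Choose $t_1,\dots,t_D\in\Theta$ as in (F3). Each $\xi=X_i^{\pm1}$ is then integral over the polynomial ring $\kk[t_1,\dots,t_D]$. Hence its monic minimal polynomial $\mu$ over $\kk(t_1,\dots,t_D)$ has coefficients in that ring.

There are more than $e^{D+1}/(D+1)!$ monomials of total degree at most $e$ in $t_1,\dots,t_D,\xi$. By~\eqref{absorb}, their products with $f$ lie in $\overline{R_{N_1+e}B_{N_1e}}$. For $e\geq1$, the dimension of this space over $\kk$ is at most
\[
n^2\bigl(2(N_1+e+rN_1e)+1\bigr)^D\leq N_2e^D,
\]
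where $N_2$ is small. For $e=(D+1)!\,N_2$ there is therefore a nonzero polynomial relation of total degree at most $e$ among $t_1,\dots,t_D,\xi$. The polynomial $\mu$ divides it, so $\mu$ has total degree at most $e$ as well.

It follows that $\xi^e\in\sum_{0\leq i<e}\xi^i\Theta^e$. By induction, $\xi^h\in\sum_{0\leq i<e}\xi^i\Theta^{eh}$ for all $h\geq0$. Multiplying these relations over the $D$ variables proves the claim.

\smallskip
Steps 2 and 3 give $fR_j\subseteq\overline{R_NB_{Nj}}$ for a small $N\geq N_1$ and all $j\geq1$. So each element of $fR_jI_n$ differs from an element of $R_NB_{Nj}$ by an element of $P$. This difference lies in $R_{N+j}B_{Nj}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{generic}
If the tuple is expansive, there are an integer $m$ with $1\leq m\leq n$, a small $N\geq1$, and a nonzero $f\in R_N$ such that, for all $j\geq1$,
\[
fER_{mj}\subseteq ER_{(m-1)j+N}B_{Nj}.
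\]
\end{lemma}
\begin{proof}
Take a composition series $0=V_0\subset\dots\subset V_m=\F^n$, and let $P_i$ be the annihilator of $V_i/V_{i-1}$. Then $P_1P_2\cdots P_m=0$. Lemma~\ref{factor} gives polynomials $f_1,\dots,f_m$, and we may use one small $N'\geq1$ for all of them. Put $Y=R_{N'}B_{N'j}$ and $Y_i=P_i\cap R_{N'+j}B_{N'j}$. Since scalars commute with matrices,
\[
f_1\cdots f_m\,ER_{mj}\subseteq E(Y+Y_1)(Y+Y_2)\cdots(Y+Y_m).
\]
In the expansion of the right side, the term $Y_1\cdots Y_m$ is zero. Every other term has a factor $Y$, so it lies in $R_{(m-1)j+mN'}B_{mN'j}$. Take $f=f_1\cdots f_m$ and $N=mN'$.
\end{proof}

\begin{lemma}\label{induct}
If the tuple is expansive, then~\eqref{star} holds for some small $j$ and $\ell$.
\end{lemma}
\begin{proof}
We use induction on $D$. For $D=0$ we have $R_j=\kk$ for all $j$, and there is nothing to prove. Let $D\geq1$, and take $m,N,f$ from Lemma~\ref{generic}. We first show that there are small $a,\ell$ with
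\begin{equation}\label{modf}
ER_{a+1}\subseteq ER_aB_\ell+fR^{1\times n}.
\end{equation}

Put $q=2N+1$, and use the new variables $Y_1=X_1$ and $Y_i=X_iX_1^{-q^{i-1}}$ for $i\geq2$. This changes degrees by at most a small factor in either direction. The exponent of $Y_1$ in $X^u$ is $\sum_iq^{i-1}u_i$, so the monomials of $f$ have distinct exponents of $Y_1$. Let $R'=\kk[Y_2^{\pm1},\dots,Y_D^{\pm1}]$. Up to a unit, $f$ is a monic polynomial in $Y_1$ over $R'$, of small degree $e$, whose constant term is a unit. If $e=0$, then~\eqref{modf} is trivial.

Otherwise $R/fR$ is free over $R'$, with basis $1,Y_1,\dots,Y_1^{e-1}$. The matrices of the multiplications by $Y_1$ and $Y_1^{-1}$ have entries of small degree. Thus $M=R^{1\times n}/fR^{1\times n}$ is identified with $R'^{\,1\times ne}$. Right multiplication by $A_i$ on $M$ is given by a matrix $A_i'\in R'^{\,ne\times ne}$ with entries of small degree.

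We claim that $(A_1',\dots,A_k')$ is expansive. Suppose that it has a witness $(\K,x',v')$, with $\K$ algebraically closed. Regard $\K$ as an $R'$-module through $x'$, and regard the columns in $\K^{ne}$ as $R'$-linear maps $\psi\colon M\to\K$. Those with bounded orbit are the $\psi$ such that $\sup_w|\psi(yA_w)|<\infty$ for each $y\in M$. They form a nonzero subspace, which is stable under the invertible operator $\psi\mapsto\psi(Y_1\,\cdot)$. Choose an eigenvector $\psi$ in this subspace, with eigenvalue $\eta\neq0$. Let $x$ be the point with $Y$-coordinates $(\eta,x')$. Then $\psi(y)=y(x)v$ for a nonzero $v\in\K^n$, and the vectors $A_w(x)v$ are bounded. The coordinates of $x'$ are monomials in those of $x$, so some $|x_i|$ differs from $1$. We have found a witness for the $A_i$, which is impossible.

We can now apply the inductive hypothesis to the $A_i'$. Its bound is polynomial in small numbers, so it is small. Denote by primes the spaces built from $R'$ and the $A_i'$. Iterating~\eqref{star}, we get a small $a'$ such that $E'R'_h\subseteq E'R'_{a'}B'_{a'h}$ for all $h$. Choose a small $a$ such that the image of $ER_a$ in $M$ contains $E'R'_{a'}$. Then choose a small $h$ such that the image of $ER_{a+1}$ lies in $E'R'_h$. This gives~\eqref{modf} with $\ell=a'h$.

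Each row $fy$ needed in~\eqref{modf} has degree at most $a+1+r\ell$. The absolute values used in Lemma~\ref{ideal} show that $\deg y\leq\deg(fy)+\deg f$. Hence, for a small $b$,
\[
ER_{a+1}\subseteq ER_aB_\ell+fER_b.
\]
Put $j=b+N$ and $i=(m-1)j+N$, so that $i+b=mj$. Multiplying by $R_i$ and using Lemma~\ref{generic}, we obtain
\[
ER_{a+i+1}\subseteq ER_{a+i}B_\ell+fER_{mj}\subseteq ER_{a+i}B_\ell+ER_iB_{Nj}\subseteq ER_{a+i}B_{\ell+Nj}.
\]
All the indices are small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{window} and~\ref{dual} give $(a)\Rightarrow(b)$. Lemmas~\ref{induct} and~\ref{dual}, together with the monotonicity of $\Win$, give $(b)\Rightarrow(c)$. Lemma~\ref{window} gives $(c)\Rightarrow(a)$.
\end{proof}

\section{Proof of Theorem~\ref{groups}}\label{sec:grp}

We begin with some facts about finite groups. Consider a finite direct product of non-abelian simple groups. Its normal subgroups are the subproducts. The \emph{support} of a subgroup is the set of the factors on which it projects nontrivially. A \emph{diagonal} is a nontrivial subgroup that projects isomorphically onto each factor of its support. By Scott's lemma~\cite{Scott}, a subgroup that projects onto each factor of its support is a direct product of diagonals with disjoint supports. These diagonals are its minimal normal subgroups. Since the factors have trivial centre, such a subgroup is its own normalizer in the product of the factors of its support.

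For a set $\V$ of group words, $\V(K)$ is the \emph{verbal subgroup} generated by their values in $K$. The next lemma is classical (see~\cite{KN,CDMtr}), and we recall its proof.

\begin{lemma}\label{verbal}
A nontrivial finite group $K$ whose only verbal subgroups are $1$ and $K$ is a direct power of a simple group.
\end{lemma}
\begin{proof}
A finite group that satisfies all the laws of a finite group $C$ is a quotient of a subgroup of a finite power of $C$. Let $T$ be a simple quotient of $K$. The laws of $T$ define a proper verbal subgroup of $K$, so they hold in $K$. Hence $K$ is a quotient of some $S\leq T^h$. This settles the case where $T$ is abelian.

Otherwise, let $\V$ be the set of the laws of the product of all proper subgroups of $T$. A finite group satisfying them has only composition factors of order less than $|T|$. So $\V(K)\neq1$, and $K=\V(K)$ is a quotient of $\V(S)$. Every projection of $\V(S)$ is $1$ or $T$. By Scott's lemma, $\V(S)$ is a power of $T$, and then so is $K$.
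\end{proof}

Fix a family $\fam$ of radius $r$ on $\X$, with local rules $f_i\colon L\to G$. Fix also an integer $N\geq1$, to be chosen at the end, and put $M=(2r+2)(N+2)$.

\begin{definition}[Tower and Step]
A \emph{tower} is a decreasing sequence $H=(H_\ell)_{\ell\geq0}$ of normal subgroups of $\X$ such that $\ca_i(H_{\ell+1})\subseteq H_\ell$ for all $i$ and $\ell$. We write $H[j]$ for the subgroup of $G$ generated by the values that the elements of $H_0$ take on $Q_j$. It is normal in $G$.

Let $\mathcal K$ be a set of subgroups of $G$ that is closed under taking subgroups. A triple $(J,g,\ell)$ is a \emph{step for $\mathcal K$} if, for every tower with $H_0$ trivial on $Q_N$ and $H[J]\in\mathcal K$, the group $H_\ell$ is trivial on $Q_{N+g}$.
\end{definition}

\begin{lemma}\label{iterate}
If $(J,g,\ell)$ is a step for $\mathcal K$, then so is $(J+ig,ig,i\ell)$ for every $i\geq1$.
\end{lemma}
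\begin{proof}
Let $H_0$ be trivial on $Q_N$ and let $H[J+ig]\in\mathcal K$. Suppose that $h<i$ and that $H_{h\ell}$ is trivial on $Q_{N+hg}$. For each $u\in Q_{hg}$, the step applies to the tower $(\sigma^uH_{h\ell+t})_{t\geq0}$. Hence $H_{(h+1)\ell}$ is trivial on $Q_{hg}+Q_{N+g}=Q_{N+(h+1)g}$. The claim follows by induction on $h$.
\end{proof}

\begin{lemma}\label{basic}
For every basic subgroup $K$ there is a family $\fam_K$ of LCA, independent of $N$, of radius at most $2r$ and with an alphabet of dimension at most $(1+|Q_r|)\log_2|G|$, such that
\begin{itemize}
\item[$(i)$] if $\fam$ is positively expansive, then so is $\fam_K$;
\item[$(ii)$] if $\fam_K$ satisfies $\Win(N,N)$, then $(M,1,M)$ is a step for the set of the subgroups of $K$.
\end{itemize}
\end{lemma}
\begin{proof}
In the proofs of $(i)$, $j$ is an expansivity radius of $\fam$. In the proofs of $(ii)$, $H$ is a tower with $H_0$ trivial on $Q_N$ and $H[M]\leq K$.

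\smallskip\noindent
\emph{Case 1: $K$ is abelian.}
Then $K$ is a vector space over some $\Z/p\Z$, which we write additively. Consider the subspace
\[
L_K=\{\pi\in L\cap K^{Q_r}:\ f_i(\pi)\in K\text{ for all }i\}.
\]
Extend each $f_i|_{L_K}$ to a linear map $K^{Q_r}\to K$, and let $\ca_i'$ be the LCA with this local rule. Choose a linear map $K^{Q_r}\to K^{Q_r}$ with kernel $L_K$, and let $\mathcal G$ be the global map with this local rule. The family $\fam_K$ has alphabet $K\times K^{Q_r}$ and consists of the maps
\[
(c,d)\mapsto(\ca_i'(c),0),\qquad (c,d)\mapsto(0,\mathcal G(c)),\qquad (c,d)\mapsto(0,\sigma^u(d))\quad(|u|=1).
\]

For $(i)$, suppose that the orbit of $(c,d)$ is trivial on $Q_j$. Because of the translations in the family, $d=0$ and $\mathcal G\ca'_w(c)=0$ for all $w$. So all the patterns of shape $Q_r$ of every $\ca'_w(c)$ lie in $L_K$. Hence $c\in\X$ and $\ca'_w(c)=\ca_w(c)$ for all $w$. Therefore $c$ is trivial.

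For $(ii)$, let $c\in H_{N+1}$. For $|w|\leq N+1$ we have $\ca_w(c)\in H_0$. So, for $|w|\leq N$, the patterns of $\ca_w(c)$ centred in $Q_{M-r}$ lie in $L_K$. Let $\hat c$ agree with $c$ on $Q_M$ and be zero elsewhere. By induction on $|w|\leq N$, the configurations $\ca'_w(\hat c)$ and $\ca_w(c)$ agree on $Q_{M-r|w|}$. Thus $\ca'_w(\hat c)$ is trivial on $Q_N$, and $\mathcal G\ca'_w(\hat c)$ is trivial on $Q_{M-r(N+1)}\supseteq Q_{2N}$. It follows that every composition of at most $N$ members of $\fam_K$ sends $(\hat c,0)$ to a configuration that is trivial on $Q_N$. By $\Win(N,N)$, $c$ is trivial on $Q_{N+1}$. Since $H_M\subseteq H_{N+1}$, this proves $(ii)$.

\smallskip\noindent
\emph{Case 2: $K=T_1\times\dots\times T_a$ with the $T_b$ non-abelian and simple.}
A \emph{site} over the cell $z$ is a pair $\omega=(z,b)$ with $1\leq b\leq a$. We write $K^{\Z^D}=\prod_\omega T_\omega$. A \emph{neighbourhood} is a translate $W$ of $Q_r$, and we regard the $f_i$ as homomorphisms on $\X|_W$.

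Call a normal subgroup $\Gamma$ of $\X|_W$ \emph{admissible} if $\Gamma\leq K^W$ and $f_i(\Gamma)\leq K$ for all $i$. Its projection on each cell is normal in $G$, so it is a subproduct of $K$. By Scott's lemma, $\Gamma$ is a product of diagonals, and each of them has at most one site over each cell.

If two admissible subgroups have $\omega$ in their supports, then so does their commutator, and hence so does their intersection. So, if some admissible subgroup of $\X|_W$ has $\omega$ in its support, there is a least one, which we call $\Gamma_{W,\omega}$. A site $\omega$ is \emph{bad} if $\Gamma_{W,\omega}$ fails to exist for some neighbourhood $W$ containing its cell.

We define a translation-invariant directed graph on the sites.
\begin{itemize}
\item[-] A bad site $(z,b)$ has an edge to $(z+u,b)$ whenever $|u|=1$.
\item[-] Let $\omega$ be any other site, and let $W=z+Q_r$ contain its cell. Then $\omega$ has an edge to each site in the support of $\Gamma_{W,\omega}$. It also has an edge to each $(z,b)$ such that some $f_i(\Gamma_{W,\omega})$ projects nontrivially on $T_b$.
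\end{itemize}
The family $\fam_K$ has alphabet $(\Z/2\Z)^a$. For each edge from $(0,b)$ to $(u,b')$, it contains the LCA that moves the value at $(z,b)$ to $(z+u,b')$, for every $z$, and writes $0$ at all the other sites. Note that $|u|\leq2r$.

For $(i)$, it is enough to show that every site has a path to a site over $Q_j$, because composing the LCA along a path carries the value at its start to its end. Suppose that the set $\Omega$ of the sites reachable from some $\omega_0$, including $\omega_0$, has no site over $Q_j$. Then $\Omega$ has no bad site, since from a bad site one reaches every cell. For a neighbourhood $W$, let $\Gamma_W$ be the product of the $\Gamma_{W,\omega}$ with $\omega\in\Omega$ over $W$. It is admissible, and its support is exactly the set of the sites of $\Omega$ over $W$.

Let $\mathbb Y=\X\cap\prod_{\omega\in\Omega}T_\omega$. For $y\in\mathbb Y$, the pattern $y|_W$ normalizes $\Gamma_W$ and is trivial outside its support, so $y|_W\in\Gamma_W$. By the definition of the edges, $\ca_i(y)\in\mathbb Y$ for all $i$. As $\mathbb Y$ is trivial on $Q_j$, positive expansivity gives $\mathbb Y=1$.

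We now contradict this by constructing a nontrivial element of $\mathbb Y$. Choose $c\in\X$ whose value at the cell of $\omega_0$ is a nontrivial element of $T_{\omega_0}$. If $\omega\in\Omega$ and conjugation by $c$ restricts to an inner automorphism of $T_\omega$, let $y_\omega$ be the unique element of $T_\omega$ inducing it. At all the other sites let $y_\omega=1$. Then $y_{\omega_0}\neq1$.

Conjugation by $c$ permutes the diagonals of $\Gamma_W$. Let $\Delta$ be one of them, and suppose that $y_\omega\neq1$ for some $\omega$ in its support. Then $c$ normalizes $T_\omega$, and so it normalizes $\Delta$. Since $\Delta$ has at most one site over each cell, $c$ normalizes $T_{\omega'}$ for every $\omega'$ in the support of $\Delta$. The isomorphisms $\Delta\to T_{\omega'}$ commute with conjugation by $c$. Hence $c$ acts on $\Delta$ as conjugation by some $\delta\in\Delta$, and $y$ agrees with $\delta$ on the support of $\Delta$. It follows that $y|_W\in\Gamma_W\leq\X|_W$ for every $W$. So $y\in\mathbb Y$, and $(i)$ is proved.

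For $(ii)$, say that a site over $Q_M$ is \emph{active at level $\ell$} if $H_\ell$ projects nontrivially on it. Let $\omega$ lie over $Q_{M-2r}$ and be active at level $\ell+1$. For every neighbourhood $W$ containing its cell, $H_{\ell+1}|_W$ is admissible and has $\omega$ in its support. So $\omega$ is not bad and $\Gamma_{W,\omega}\leq H_{\ell+1}|_W$. Hence every edge from $\omega$ ends at a site that is active at level $\ell$.

Now let $\omega$ be any site over $Q_{N+1}$. Apply $\Win(N,N)$ for $\fam_K$ to the configuration that is $1$ at $\omega$ and $0$ elsewhere. We get a path of length at most $N$ from $\omega$ to a site over $Q_N$. This path stays over $Q_{N+1+2rN}\subseteq Q_{M-2r}$. If $\omega$ were active at level $N$, the end of the path would be active at level $0$, which is impossible. So $H_N$, and with it $H_M$, is trivial on $Q_{N+1}$.
\end{proof}

The last lemma passes from basic subgroups to $G$. Each level of the recursion halves the order of the group of values and costs only a constant factor, and this keeps the time polynomial in $|G|$.

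\begin{lemma}\label{recursion}
Suppose that $\fam_K$ satisfies $\Win(N,N)$ for every basic subgroup $K$. Put $g_h=10^hM$ and $\ell_h=30^hM^2$. Then, for every $h\geq0$, the triple $(10g_h,g_h,\ell_h)$ is a step for the set $\mathcal K_h$ of the subgroups of order at most $2^h$.
\end{lemma}
\begin{proof}
We use induction on $h$. Let $H$ be a tower with $H_0$ trivial on $Q_N$ and $K=H[10g_h]\in\mathcal K_h$. If $K=1$, then $H_0$ is already trivial on $Q_{10g_h}\supseteq Q_{N+g_h}$. This covers $h=0$. If $K$ is basic, Lemmas~\ref{basic} and~\ref{iterate} give the step $(M+g_h,g_h,g_hM)$ for the subgroups of $K$, which suffices.

In the remaining case, Lemma~\ref{verbal} gives a set $\V$ with $1\neq\V(K)\neq K$. Write $g=g_{h-1}$ and $\ell=\ell_{h-1}$, so that $K=H[100g]$. By the inductive hypothesis and Lemma~\ref{iterate}, both
\[
(30g,\,20g,\,20\ell)\qquad\text{and}\qquad(20g,\,10g,\,10\ell)
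\]
are steps for $\mathcal K_{h-1}$. Define
\[
\widetilde H_t=\prod_{|u|\leq40g}\sigma^uH_t,\qquad H'_t=H_t\cap\V(\widetilde H_t).
\]
Homomorphisms respect verbal subgroups, so $H'$ is a tower. The values of $\widetilde H_0$ on $Q_{30g}$ lie in $H[70g]\leq K$. Hence $H'[30g]\leq\V(K)$, which belongs to $\mathcal K_{h-1}$. By the first step, $H'_{20\ell}$ is trivial on $Q_{20g}$.

Put $t=20\ell$, and let $K'\leq K$ be generated by the values $c_z$ with $c\in H_t$ and $z\in Q_{20g}$. We claim that $\V(K')=1$. Fix such $c$ and $z$, a word $\nu\in\V$ in $m$ variables, and $a_1,\dots,a_m\in K'$. Any two cells of $Q_{20g}$ differ by an element of $Q_{40g}$, so there are $y_1,\dots,y_m\in\widetilde H_t$ with values $a_1,\dots,a_m$ at $z$. Since $H_t$ is normal in $\X$, the element
\[
\nu(y_1,\dots,y_ic,\dots,y_m)\,\nu(y_1,\dots,y_m)^{-1}
\]
lies in $H_t\cap\V(\widetilde H_t)=H'_t$. It is therefore trivial at $z$, that is,
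\[
\nu(a_1,\dots,a_ic_z,\dots,a_m)=\nu(a_1,\dots,a_m).
\]
The elements $c_z$ generate $K'$, so $\nu$ is constant on $K'^{\,m}$, and its value is $1$. This proves the claim.

As $\V(K)\neq1$, the group $K'$ is a proper subgroup of $K$, so $K'\in\mathcal K_{h-1}$. The second step now applies to the tower $(H_{20\ell+s})_{s\geq0}$. It shows that $H_{30\ell}=H_{\ell_h}$ is trivial on $Q_{N+10g}=Q_{N+g_h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Lemma~\ref{basic}$(i)$ and Theorem~\ref{main} give $(a)\Rightarrow(b)$, and Lemma~\ref{window} gives $(c)\Rightarrow(a)$.

Assume $(b)$, and let $h=\lceil\log_2|G|\rceil$. By Theorem~\ref{main}, every $\fam_K$ satisfies $\Win(N,N)$ for
\[
N=\bigl((1+|Q_r|)h+2r\bigr)^{c_D}.
\]
Apply Lemma~\ref{recursion}, with these $N$ and $h$, to the tower
\[
H_\ell=\{c\in\X:\ \ca_w(c)\text{ is trivial on }Q_N\text{ for all }|w|\leq\ell\}.
\]
Every subgroup of $G$ lies in $\mathcal K_h$, so $H_{\ell_h}$ is trivial on $Q_{N+1}$. This is $\Win(N,\ell_h)$. Here $N$ is polynomial in $r+h$, and $\ell_h\leq30\,|G|^5M^2$ is polynomial in $r+|G|$. Condition $(c)$ follows from the monotonicity of $\Win$.
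\end{proof}

\end{document}
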